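\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}

\title{Exponential Convergence Time of Random Best-Response Dynamics\\ in Player-Specific Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study singleton congestion games with player-specific delays. Best responses can cycle in these games, but they reach a pure Nash equilibrium almost surely when the moving player is drawn at random. Ackermann and R\"oglin conjectured in 2008 that this can take super-polynomial time. We prove the conjecture with an exponential bound. We construct $n$-player games in which, with probability $1-e^{-\Omega(n)}$, the dynamics stays at distance $\Omega(n)$ from the unique pure equilibrium for $e^{\Omega(n)}$ steps. Every player has only two strategies, and all delay functions are affine.
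\end{abstract}

\section{Introduction}

Users who choose a server, drivers who choose a road and authors who choose a topic face the same problem. Each picks one resource, and a resource loses value as more people pick it. They also differ in how much the crowd bothers them. The standard model of this situation is the \emph{player-specific singleton congestion game} of Milchtaich (1996).

Milchtaich showed that best responses may cycle in these games, and that from every profile some polynomially long sequence of best responses leads to a pure Nash equilibrium (PNE). Following that sequence requires a coordinator who decides whose turn it is. Without one, it is natural to let the next mover be random. The players then reach a PNE with probability one, but this guarantee is useful only if they get there in reasonable time. Ackermann and R\"oglin (2008) conjectured that no polynomial bounds the expected number of steps.

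In this paper we prove their conjecture. The convergence time can be exponential in the number of players, even when each player has two strategies and follows a simple rule: use a favorite resource unless it is too crowded.

\subsection{Related Work}

When all players have the same delay functions, congestion games have a potential (Rosenthal 1973). If strategies are single resources, every best-response sequence with $n$ players and $m$ resources then ends within $n^2m$ steps (Ieong et al.\ 2005). A potential also exists for player-specific linear delays without offsets (Gairing, Monien, and Tiemann 2006), and for common delays with player-specific offsets (Mavronicolas et al.\ 2007). In our games both slopes and offsets are player-specific. Such games are in general only \emph{weakly acyclic}; see Fabrikant, Jaggard, and Schapira (2011) for this notion.

The closest work is that of Ackermann and R\"oglin (2008). They view a game with two strategies per player as a graph whose vertices are resources and whose edges are players. They prove an $O(n^2)$ bound for trees and a tight $\Theta(n^2)$ bound for the random dynamics on circles. Their analysis tracks overload and underload tokens. They observe that in general graphs the number of tokens can grow, and they support their conjecture by simulations of such a family. We owe to them the view that slow convergence should come from multiplying tokens, although our games are different. We know of no earlier proof of a super-polynomial lower bound.

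Exponential lower bounds for random dynamics are known in two-sided matching markets (Ackermann et al.\ 2011). There a resource ranks the players and rejects all but the best. In our setting resources have no preferences, and a player is affected only by the number of other users.

One step of our analysis resembles an argument of Ben-Porat, Rosenberg, and Tennenholtz (2018), who prove that better responses converge in information retrieval games. In place of an exact potential, they use the extreme occupancy of each topic along an improvement path. Occupancy changes in unit steps, so the path must contain a step at that extreme level, and at this step the mover's situation is known. They combine this with an induction that freezes the topics one at a time. They use the argument to exclude cycles, and they consider neither Milchtaich's games nor random schedules.

\subsection{Our Contribution}

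Our main result, Theorem~\ref{thm:main}, is an $e^{\Omega(n)}$ lower bound that holds with probability $1-e^{-\Omega(n)}$. The games have $2^n$ profiles, so the convergence time is at least a fixed power of the size of the whole state space.

The construction is a ring of stages around which a pulse of congestion travels. The technical difficulty is that a stage must \emph{amplify} the pulse, although the order of moves is random and cannot be tracked in detail. Here we use an extremal argument. We look only at the moments when the number of visitors to a resource sets a new record. At those moments the resource is certainly overloaded, and this suffices to force amplification (Lemma~\ref{lem:trap}). An induction over the resources then shows that a stage comes to rest before the pulse returns (Lemma~\ref{lem:clean}).

\subsection{Paper Organization}

Section~\ref{sec:problem} gives the model, the conjecture and a small example. Section~\ref{sec:construction} constructs the games, and Section~\ref{sec:analysis} proves the lower bound. Section~\ref{sec:discussion} discusses variants and open questions. Two probabilistic estimates are proved in the appendix.

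\section{Problem Statement}\label{sec:problem}

A \emph{player-specific singleton congestion game} has $n$ players and a finite set of resources. Player $p$ chooses one resource from a set $\Sigma_p$. If she chooses $v$ and $z$ players in total do so, her delay is $d^p_v(z)$, where $d^p_v$ is strictly increasing. She is \emph{unsatisfied} if she can lower her delay by switching. A PNE is a profile in which nobody is unsatisfied.

\begin{definition}[Random best-response dynamics]
In each step, a player is drawn uniformly from the unsatisfied players and switches to a best response. The process stops at a PNE.
\end{definition}

\begin{conjecture}[Ackermann and R\"oglin 2008]
There are player-specific singleton congestion games and initial profiles for which the expected number of steps of the random best-response dynamics is super-polynomial.
\end{conjecture}

\subsection{Further Notation}

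In all our games, a player has a \emph{home} resource $h$, a \emph{fallback} resource $f\ne h$, and an integer \emph{tolerance} $\tau\ge0$. She is a \emph{resident} of $h$. When she plays $f$ she is \emph{away}, and is a \emph{visitor} of $f$. If $h$ has $n_h$ residents, her delays are
\[
d_h(z)=(n+1)z,\qquad d_f(z)=(n+1)(n_h+\tau)+z .
\]
For a resource $v$, let $I_v$ be the number of its visitors and $O_v$ the number of its residents who are away. The \emph{excess} of $v$ is $x_v=I_v-O_v$, so its load is $n_v+x_v$. Since loads are at most $n$, preferences are strict and reduce to the following rule:
\begin{equation}\label{eq:rule}
\begin{split}
&\text{a player at home wants to leave if and only if } x_h>\tau;\\
&\text{a player who is away wants to return if and only if } x_h<\tau .
\end{split}
\end{equation}
In particular, the load of her fallback plays no role.

We run the dynamics in continuous time. Each player has an independent Poisson clock of rate $1$, and she switches when it rings if she is unsatisfied. The resulting sequence of moves is exactly the random best-response dynamics. Almost surely no two rings coincide and none occurs at an integer time. Paths are right-continuous, and $x^+=\max\{x,0\}$.

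\subsection{An Illustrative Example}

Let $v$ have three residents: two \emph{carriers} of tolerance $0$ and one \emph{scout} of tolerance $1$. Suppose that two visitors arrive and stay. If they arrive far apart in time, each displaces a carrier, and the scout never moves.

If they arrive close together, the excess reaches $2$ and the scout may leave first. A carrier then leaves, and the excess drops to $0$. Now the scout returns, which displaces the second carrier. The final profile is the same in both cases, but in the second the scout has also paid a visit to her fallback. Our construction provokes many such visits, prolongs them, and adds them up to form a new pulse.

\section{A Ring of Amplifiers}\label{sec:construction}

We first describe the gadget that prolongs a visit. We then assemble the game and list the properties of the clocks that the analysis needs.

\subsection{Latches}

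\begin{definition}[Latch]
An $(\ell,M)$-latch with \emph{driver} $p$ and \emph{target} $w$ consists of new resources $u_1,\dots,u_\ell$. The fallback of player $p$ is $u_1$. Each $u_d$ has $M$ residents, with tolerance $0$ and fallback $u_{d+1}$, where $u_{\ell+1}=w$. No other player can use $u_1,\dots,u_\ell$.
\end{definition}

Let $o_0\in\{0,1\}$ indicate that the driver is away, and let $o_d=O_{u_d}$. We start with every $o_d\in\{0,1\}$, and \eqref{eq:rule} preserves this. If $(o_{d-1},o_d)=(1,0)$, all $M$ residents of $u_d$ want to leave; we call this a \emph{front} at $d$. If $(o_{d-1},o_d)=(0,1)$, the one resident who is away wants to return. Otherwise all residents of $u_d$ are satisfied. Thus a $1$ spreads at rate $M$ and a $0$ at rate $1$.

The \emph{output} of the latch is $o_\ell$, and it \emph{rises} when it changes from $0$ to $1$. The latch is \emph{empty} if $o_0=\dots=o_\ell=0$. An empty latch stays empty until its driver leaves.

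\begin{proposition}\label{prop:fronts}
The number of rises of the output in $(a,b]$ is at most $\sum_{d=0}^{\ell}o_d(a)$ plus the number of departures of the driver in $(a,b]$.
\end{proposition}
\begin{proof}
At time $a$ there are at most $\sum_d o_d(a)$ fronts. A return creates no front, and a departure of the driver creates at most one. A departure from $u_d$ removes the front at $d$. It creates at most one front, at $d+1$, and none if $d=\ell$.
\end{proof}

A long and wide latch reacts quickly, holds its output for a long time, and merges repeated departures into one rise. The next proposition is proved in the appendix.

\begin{proposition}\label{prop:latch}
For every integer $W\ge1$ and every $\varepsilon>0$ there are positive integers $\ell,M,V$ for which the $(\ell,M)$-latch admits the following events. Each has probability at least $1-\varepsilon$ and depends only on the clocks of the driver and the residents of the latch.
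\begin{enumerate}
\item For each $t$, an event ``the latch is \emph{sound} at $t$.'' If the latch is sound and empty at $t$, then:
\begin{enumerate}
\item if the driver leaves at a time $s\in(t,t+W]$, the output is $1$ throughout $[s+1,t+3W]$;
\item if $t^*\ge t$ and the driver does not leave in $(t+W,t^*]$, the output rises at most once in $(t,t^*]$.
\end{enumerate}
\item For each $t$, an event ``the latch is \emph{flushed} at $t$.'' On this event, if the driver is at home throughout $[t,t^*]$, the output is $0$ throughout $[t+V,t^*]$.
\item For each initial profile with $o_1=\dots=o_\ell=1$, an event on which the output is $1$ throughout $[0,3W]$.
\end{enumerate}
\end{proposition}

\subsection{Stages}

Let $N$ be a large multiple of $16$. The game consists of $R$ identical \emph{stages}, indexed modulo $R$. A stage has a \emph{gate} $g$, \emph{relays} $v_1,\dots,v_L$, and a sink $v_{L+1}$ without residents. Its players are those in the table, together with the residents of their latches.

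\begin{center}
\begin{tabular}{llll}
\toprule
Players & Home & Tolerance & Fallback\\
\midrule
$N$ keepers & $g$ & $\theta N$ & a private \emph{entry latch} with target $v_1$\\
$\mu N$ carriers & each relay $v_j$ & $0$ & $v_{j+1}$\\
$\mu N$ scouts & each relay $v_j$ & $1$ & a private \emph{exit latch} with target the next gate\\
\bottomrule
\end{tabular}
\end{center}

The constants do not depend on $N$, and are chosen in the following order.
\begin{enumerate}
\item Set $\sigma=50$, $\theta=110$, $H=700$, $\mu=20H^2$, and
\[
\kappa=\frac{e^{-32\mu H}}{32},\qquad L=\Bigl\lceil \frac{6\mu}{\kappa}\Bigr\rceil+1,\qquad \gamma=\frac1{36L},\qquad D=73L^2 .
\]
\item Exit latches are given by Proposition~\ref{prop:latch} with $W=D$ and $\varepsilon=1/(2L\mu)$. From now on $V$ is the value for these latches, and $U=D+V$.
\item Choose $\beta>0$ with $(2e\beta U/\gamma)^{\gamma}\le1/4$. Entry latches are given by Proposition~\ref{prop:latch} with $W=U$ and $\varepsilon=\beta/2$. Set $\delta=\min\{\kappa/4,\beta\}$, so that $\delta\le\beta\le\gamma<1/8$.
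\item A stage now has $\nu N$ players, for a constant $\nu$. Let $q=1+\ell_{\rm in}+L+\ell_{\rm out}$, where $\ell_{\rm in}$ and $\ell_{\rm out}$ are the two latch lengths. Set $\Lambda=U+\lceil 6^q(3^q\nu+1)/\delta\rceil$ and $R=U+\Lambda$.
\end{enumerate}
The game has $R\nu N=\Theta(N)$ players. In the \emph{initial profile}, every exit latch of stage $R-1$ has $o_1=\dots=o_\ell=1$, and all other players are at home.

Within a stage, write $I_j,O_j,x_j$ for the quantities of $v_j$. Let $C_j$ be the number of its scouts who are away, and let $C=\sum_{j=1}^L C_j$. Then $O_j=I_{j+1}+C_j$, so
\begin{equation}\label{eq:balance}
C=I_1-I_{L+1}-\sum_{j=1}^L x_j .
\end{equation}
We have $I_1\le N$, and a resident leaves $v_j$ only when $O_j<I_j$. Hence $I_j,O_j\le N$ at all times. In particular, each relay always has at least $(\mu-1)N$ carriers and $(\mu-1)N$ scouts at home.

A gate $g$ is \emph{low} if $I_g\le\theta N$ and \emph{high} if $I_g\ge(\theta+1)N$. By \eqref{eq:rule}, every keeper of a low gate prefers her home, and every keeper of a high gate prefers her fallback. An \emph{injection} is a rise of the output of an entry latch. A \emph{firing} is a departure of a scout. A \emph{progress move} is a firing, a return of a scout, or a departure of a carrier.

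\begin{definition}
A stage is \emph{clean} if at most $\delta N$ of its players are away. It is \emph{triggered} at an integer time $t$ if it is clean at $t$ and its gate is high throughout $[t+\sigma,t+D]$.
\end{definition}

\begin{proposition}\label{prop:unique}
The only PNE is the profile in which everybody is at home.
\end{proposition}
\begin{proof}
That profile is a PNE by \eqref{eq:rule}. In any PNE we have $O_v\le I_v$ for every $v$, since otherwise a resident wants to return. Hence $O_j\le I_j\le N$, and each relay has a carrier at home. She is satisfied, so $x_j\le0$, and therefore no scout is away. It follows that the exit latches are empty, the gates are low and the keepers are at home. Applying $O_v\le I_v$ along the entry latches and relays shows that nobody is away.
\end{proof}

\subsection{Typical Runs}

The \emph{rate} of a type of move, at a given moment, is the number of players who would make such a move if their clock rang. Fix a stage and an integer time $t$. A firing after $t$ is \emph{stale} if the scout's latch was not empty at $t$, or if she has already fired since $t$. We count the following types of moves:
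\begin{itemize}
\item in the whole stage: firings, stale firings, returns of scouts, progress moves, and all returns;
\item for each relay $v_j$: departures of its carriers, returns of its carriers, and moves that change $x_j$ from a value of at least $2$.
\end{itemize}

We also need the record times of $I_j$. Suppose that the stage is clean at $t$ and that $I_j$ reaches $N/4$ in $[t,t+H]$. For $N/8\le k\le N/4$, let $s_k$ be the first time after $t$ with $I_j=k$. The $N/8$ intervals $(s_k,s_{k+1})$ are the \emph{gaps} of $v_j$. A gap is \emph{silent} if no clock of a resident of $v_j$ rings in it.

\begin{definition}
A run is \emph{typical} at an integer time $t\ge0$ if the following hold in every stage.
\begin{enumerate}
\item[(T1)] For each counted type and all integers $t\le a<b\le t+\Lambda$, the number of moves of that type in $(a,b]$ is within $\delta N$ of the integral of its rate over $(a,b]$.
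\item[(T2)] At most $\beta N$ entry latches are not sound at $t$. At most $N$ exit latches are not sound at $t$, and at most $N$ exit latches are not flushed at $t$.
\item[(T3)] At most $N/4$ keepers have no ring in $(t,t+2]$, and at most $\gamma N$ have no ring in $(t,t+L]$. Every set of at most $2\beta N$ keepers has at most $\gamma N$ rings in total in $(t,t+U]$.
\item[(T4)] If the stage is triggered at $t$ and the next gate is low throughout $[t,t+\sigma]$, then every relay $v_j$ for which $I_j$ reaches $N/4$ in $[t,t+H]$ has at least $\kappa N$ silent gaps.
\end{enumerate}
\end{definition}

The next proposition is also proved in the appendix.

\begin{proposition}\label{prop:typical}
There is a constant $c_0>0$ such that, for large $N$, the following holds with probability at least $1-e^{-c_0N}$. The run is typical at every integer time $t\le T:=e^{c_0N}$, and gate $0$ is high throughout $[0,D]$.
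\end{proposition}

\section{Slow Convergence of Random Best Responses}\label{sec:analysis}

In this section we show that the stages trigger one another for exponentially long. Let $N$ be large, and fix a run with the properties in Proposition~\ref{prop:typical}. The rest of the argument is deterministic. Whenever we suppose that a stage is triggered at $t$, we assume $t+U\le T$.

\subsection{Passing the Pulse On}

Two quantities measure the activity in the relays of a stage:
\[
P=\sum_{j=1}^L (x_j^++C_j),\qquad
\Psi=\sum_{j=1}^L\Bigl[\bigl(3(L-j)+1\bigr)(x_j^++C_j)+C_j+2(x_j-1)^+\Bigr].
\]
Note that $C\le P$ and $0\le\Psi\le3LP$. In a clean stage, $P\le\sum_j(I_j+C_j)\le\delta N$.

\begin{proposition}\label{prop:potential}
An injection increases $P$ by at most $1$ and $\Psi$ by at most $3L$. No other move increases $P$ or $\Psi$. A progress move decreases $\Psi$ by at least $1$.
\end{proposition}
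\begin{proof}
Increasing $I_j$ by one adds at most $1$ to the $j$th term of $P$, and at most $3(L-j)+3$ to that of $\Psi$. Decreasing $I_j$ increases neither term. This covers the changes of $I_1$. Four kinds of moves at $v_j$ remain.
\begin{itemize}
\item A firing requires $x_j\ge2$. It preserves $P$ and changes $\Psi$ by $1-2=-1$.
\item A scout's return requires $x_j\le0$. It lowers $C_j$, does not raise $x_j^++C_j$, and leaves $(x_j-1)^+=0$.
\item A carrier's departure requires $x_j\ge1$. It lowers the $j$th terms by $1$ and by at least $3(L-j)+1$, respectively. If $j<L$, it raises the next terms by at most $1$ and $3(L-j)$.
\item A carrier's return requires $x_j\le-1$. It preserves the $j$th terms and decreases $I_{j+1}$.\qedhere
\end{itemize}
\end{proof}

The entry latches give the relays an orderly input, even if the keepers move back and forth.

\begin{proposition}\label{prop:input}
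Suppose that a stage is triggered at $t$. Let $t^*\ge t+U$ be such that its gate is low throughout $(t+U,t^*]$, a condition that is vacuous for $t^*=t+U$. Then:
\begin{enumerate}
\item[(a)] there are at most $3N/2$ injections in $(t,t^*]$, and $P\le2N$ throughout $[t,t^*]$;
\item[(b)] $I_1\ge N/2$ throughout $[t+\sigma+3,t+U]$;
\item[(c)] there are at most $N/(12L)$ injections in $(t+L^2,t^*]$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call an entry latch good if it is sound and empty at $t$, and bad otherwise. At most $(\beta+\delta)N\le2\beta N$ are bad. No keeper leaves in $(t+U,t^*]$. By Proposition~\ref{prop:fronts} and (T3), the bad latches cause at most $(\delta+\gamma)N\le2\gamma N$ injections in $(t,t^*]$. Each good latch causes at most one. Together with Proposition~\ref{prop:potential}, this gives (a).

Suppose that the keeper of a good latch rings at a time $s\in(t+\sigma,t+D]$. The gate is high, so she has left by time $s$, and her output is $1$ throughout $[s+1,t+3U]$. Now apply (T3) at time $t+\sigma$. At least $3N/4-2\beta N\ge N/2$ keepers of good latches ring in $(t+\sigma,t+\sigma+2]$, which gives (b). All but $\gamma N$ good latches have made their only rise by time $t+\sigma+L+1\le t+L^2$. So at most $3\gamma N=N/(12L)$ injections come later, which gives (c).
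\end{proof}

Let $F(a,b)$ be the number of firings of the stage in $(a,b]$. Let $Z_j$ and $B_j$ be the amounts of time in $[t,t+H]$ during which $x_j\ge2$ and $x_j\ge1$, respectively. The following bounds do not depend on $L$.

\begin{proposition}\label{prop:upper}
Suppose that a stage is triggered at $t$. Then:
\begin{enumerate}
\item[(a)] $F(t,t+\sigma+3)\le(\theta-1)N$ and $F(t,t+H)\le3HN$;
\item[(b)] if $F(t,s)\le(\theta-1)N$, the next gate is low throughout $[t,s]$;
\item[(c)] $\sum_j Z_j\le 1/(4H)$, and $B_j\le1/(4H)$ for every $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Scouts return at rate at most $C\le2N$. The number of firings is the number of these returns plus the increase in $C$. So (T1) gives $F(t,t+h)\le(2h+3)N$ for integers $1\le h\le H$, which implies (a). For (b), at most $\delta N+F(t,s)$ exit latches are nonempty at any time in $[t,s]$.

While $x_j\ge2$, the scouts of $v_j$ fire at rate at least $(\mu-1)N$. By (T1) and (a), $(\mu-1)\sum_jZ_j\le3H+1$. At most $N$ carriers of $v_j$ are away at any time. So in $(t,t+H]$ they return at most $(H+1)N$ times and leave at most $(H+2)N$ times. While $x_j\ge1$ they leave at rate at least $(\mu-1)N$, and hence $(\mu-1)B_j\le H+3$. Since $\mu=20H^2$, (c) follows.
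\end{proof}

We now come to the record argument. Passing a pulse through a relay forces that relay to spend a fixed amount of time with excess at least $2$. The total available time is bounded, so the pulse cannot pass through all the relays.

\begin{lemma}\label{lem:trap}
If a stage is triggered at $t$, then $I_{L+1}<N/4$ throughout $[t,t+H]$.
\end{lemma}
\begin{proof}
A resident leaves $v_j$ only when $O_j<I_j$. Since the stage is clean at $t$,
\begin{equation}\label{eq:record}
O_j(s)\le\max\Bigl\{\delta N,\ \max_{t\le u<s}I_j(u)\Bigr\}\qquad\text{for all }s>t .
\end{equation}
Suppose that $I_{L+1}$ reaches $N/4$ in $[t,t+H]$. By $I_{j+1}\le O_j$ and \eqref{eq:record}, so does every $I_j$. The next gate is low throughout $[t,t+\sigma]$ by Proposition~\ref{prop:upper}. Hence (T4) gives every relay at least $\kappa N$ silent gaps.

Fix $2\le j\le L$. At the record time $s_k$, \eqref{eq:record} gives $O_j\le k-1$. If the gap $(s_k,s_{k+1})$ is silent, then $O_j$ is unchanged at $s_{k+1}$, so $x_j(s_{k+1})\ge2$. Unless this is the last gap, the next change of $x_j$ occurs in $(s_{k+1},s_{k+2}]$. These intervals are disjoint. Thus at least $\kappa N-1$ moves in $(t,t+H]$ change $x_j$ from a value of at least $2$.

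Only the residents of $v_j$ and the carriers of $v_{j-1}$ can change $x_j$, and there are $3\mu N$ of them. By (T1),
\[
\kappa N-1\le3\mu NZ_j+\delta N .
\]
For large $N$ this gives $Z_j\ge\kappa/(6\mu)$. Summing over $j$ yields $\sum_jZ_j\ge(L-1)\kappa/(6\mu)\ge1$, contrary to Proposition~\ref{prop:upper}(c).
\end{proof}

The trapped pulse keeps many scouts away. Since they keep returning, they must also keep firing.

\begin{lemma}\label{lem:ramp}
If a stage is triggered at $t$, then for all integers $t+\sigma+3\le a\le b\le t+H$,
\[
F(a,b)\ge\Bigl(\frac{b-a}{5}-4\Bigr)N .
\]
\end{lemma}
\begin{proof}
Outside a subset of $[a,b]$ of measure at most $\sum_jZ_j\le1$, every $x_j$ is at most $1$. At such times \eqref{eq:balance}, Proposition~\ref{prop:input}(b) and Lemma~\ref{lem:trap} give $C\ge N/4-L\ge N/5$. Hence $\int_a^bC\ge(b-a-1)N/5$.

Scouts return at rate $C-\sum_jC_j\mathbf 1[x_j\ge1]$. Also
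\[
\sum_j\max_{[t,t+H]}C_j\le C(t)+F(t,t+H)\le4HN .
\]
Since each $B_j\le1/(4H)$, the integral of $\sum_jC_j\mathbf 1[x_j\ge1]$ over $[a,b]$ is at most $N$. By (T1), scouts return at least $(b-a-1)N/5-N-\delta N$ times in $(a,b]$. The number of firings is at least this number minus $C(a)$, and $C(a)\le2N$.
\end{proof}

The exit latches turn these firings into a steady rise at the next gate. The rise is steep enough to take that gate from low to high within time $\sigma$, so the pulse loses no sharpness.

\begin{lemma}\label{lem:rise}
If a stage is triggered at $t$, there is an integer $t'\in(t,t+H]$ such that the next gate is low throughout $[t,t']$ and high throughout $[t'+\sigma,t'+D]$.
\end{lemma}
\begin{proof}
Let $t'$ be the largest integer in $[t+\sigma+3,t+H]$ with $F(t,t')\le(\theta-1)N$. By Proposition~\ref{prop:upper}, it exists and the next gate is low throughout $[t,t']$. Lemma~\ref{lem:ramp} gives $t'-t\le\sigma+3+5(\theta+3)=618$, so $t'+46\le t+H$. By maximality and Lemma~\ref{lem:ramp},
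\[
F(t,t'+46)=F(t,t'+1)+F(t'+1,t'+46)\ge(\theta-1)N+5N=(\theta+4)N .
\]

At any time in $(t,t+H]$, at most $\delta N+3HN\le4HN$ scouts could make a stale firing, and only if some $x_j\ge2$. By (T1) and Proposition~\ref{prop:upper}(c), there are at most $2N$ stale firings in this interval. The other firings belong to distinct scouts whose latches were empty at $t$, and at most $N$ of those latches are not sound at $t$. So at least $(\theta+1)N$ exit latches have output $1$ throughout $[t'+47,t+3D]$. This interval contains $[t'+\sigma,t'+D]$.
\end{proof}

\subsection{Recovering from the Pulse}

We next show that a stage is ready when the pulse comes around again. First, the pulse does not grow longer from one stage to the next.

\begin{lemma}\label{lem:fall}
Suppose that a stage is triggered at $t$ and that its gate is low throughout $[t+U,t^*]$, where $t^*\ge t+U$. Then the next gate is also low throughout $[t+U,t^*]$.
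\end{lemma}
\begin{proof}
By Propositions~\ref{prop:potential} and~\ref{prop:input}(a), the number of progress moves in $(t,t^*]$ is at most $3L(\delta+3/2)N\le5LN$. Their rate is at least $P$. Indeed, if $x_j\le0$, then $C_j$ scouts of $v_j$ want to return. If $x_j\ge1$, then at least $N$ carriers want to leave, and $x_j+C_j=I_j-I_{j+1}\le N$.

By (T1), the integral of $P$ over $[t+L^2,t+D]$ is at most $6LN$. This interval has length $72L^2$, so it contains a time $a$ with $P(a)\le N/(12L)$. By Propositions~\ref{prop:potential} and~\ref{prop:input}(c), the number of scouts who are away at some time in $[a,t^*]$ is at most
\[
C(a)+F(a,t^*)\le P(a)+3LP(a)+3L\cdot\frac{N}{12L}\le N .
\]
All other scouts are at home throughout $[t+D,t^*]$, and at most $N$ of their latches are not flushed at $t+D$. So the next gate has at most $2N$ visitors throughout $[t+D+V,t^*]=[t+U,t^*]$.
\end{proof}

Second, a stage with a low gate becomes clean, whatever happened to it before.

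\begin{lemma}\label{lem:clean}
Let $0\le a\le T$ be an integer and let $b\ge a+\Lambda$. If the gate of a stage is low throughout $[a,b]$, the stage is clean at $b$.
\end{lemma}
\begin{proof}
Arrange the resources of the stage, except the sink, in layers $0,\dots,q-1$. The gate comes first, then the successive positions of the entry latches, then the relays, and then the successive positions of the exit latches. Outside layer $0$, every visitor comes from a lower layer. Let $A_d$ be the number of residents of layer $d$ who are away, and let $A=\sum_dA_d$. Let $\rho$ be the rate of returns in the stage.

All keepers who are away want to return. At any other resource, either $O_v\le I_v$ or all residents who are away want to return. Hence $A_d\le\rho+\sum_{d'<d}A_{d'}$, and by induction
\begin{equation}\label{eq:rho}
A\le2^q\rho\qquad\text{throughout }[a,b].
\end{equation}

For a resource $v$ outside layer $0$, let $\chi_v=x_v^++(x_v-1)^++C_v$, where $C_v$ counts its scouts who are away, if it has any. A resident's departure lowers $\chi_v$ by at least $1$. A visitor's arrival raises it by at most $2$, and no other move raises it. Moreover, $\sum_v\chi_v\le3A$.

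Fix $s\in[a,b]$, and let $E_d$ count the departures of residents of layer $d$ in $(s,b]$. Then $E_0=0$ and $E_d\le3A(s)+2\sum_{d'<d}E_{d'}$. By induction,
\begin{equation}\label{eq:future}
A(s)+\sum_dE_d\le3^qA(s).
\end{equation}
The left side is $A(b)$ plus the number of returns in $(s,b]$.

Taking $s=a$ and using (T1), we get $\int_a^{a+\Lambda}\rho\le(3^q\nu+1)N$. So some $s\in[a,a+\Lambda]$ has $\rho(s)\le6^{-q}\delta N$. Applying \eqref{eq:rho} and \eqref{eq:future} at this $s$ gives $A(b)\le\delta N$.
\end{proof}

\subsection{The Lower Bound}

Lemmas~\ref{lem:rise}, \ref{lem:fall} and~\ref{lem:clean} together keep the pulse traveling around the ring.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every sufficiently large $n$, there are an $n$-player player-specific singleton congestion game and an initial profile with the following properties.
\begin{enumerate}
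\item Every player has two strategies, the delays are strictly increasing affine functions with integer coefficients of size $O(n^2)$, and the PNE is unique.
\item With probability at least $1-e^{-cn}$, the random best-response dynamics makes at least $e^{cn}$ steps, and throughout these steps at least $cn$ players are not playing their equilibrium strategy.
\end{enumerate}
In particular, the conjecture of Ackermann and R\"oglin holds.
\end{theorem}

\begin{proof}
Take the game of Section~\ref{sec:construction}, with $N$ the largest multiple of $16$ such that $R\nu N\le n$. Give each remaining player two private resources and tolerance $0$, and start her at home. The first property follows from the definition of the delays and Proposition~\ref{prop:unique}.

Fix a run as in Proposition~\ref{prop:typical}. We construct integers $0=t_0<t_1<\cdots$ with $t_{k+1}\le t_k+H$ such that, with stages and gates indexed modulo $R$:
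\begin{itemize}
\item[$(\mathrm A_k)$] stage $k$ is triggered at $t_k$;
\item[$(\mathrm B_k)$] gate $k$ is low throughout $[0,t_k]$ if $1\le k<R$, and throughout $[t_{k-R}+U,t_k]$ if $k\ge R$.
\end{itemize}
Stage $0$ starts with everybody at home, and its gate is high throughout $[0,D]$. So $(\mathrm A_0)$ holds, and $(\mathrm B_0)$ is vacuous.

Suppose that both statements hold up to $k$, and that $t_k+U\le T$. Lemma~\ref{lem:rise} gives $t_{k+1}$ such that gate $k+1$ is low throughout $[t_k,t_{k+1}]$ and high throughout $[t_{k+1}+\sigma,t_{k+1}+D]$. For $k=0$ this proves $(\mathrm B_1)$. Otherwise there are two cases.
\begin{itemize}
\item Let $1\le k<R$. By $(\mathrm B_k)$, no keeper of stage $k$ has moved by time $t_k$, and hence no carrier or scout has moved. If $k<R-1$, the exit latches are empty until then, so gate $k+1$ is low throughout $[0,t_k]$. If $k=R-1$, all but $N$ exit latches are flushed at time $0$, so gate $k+1$ is low throughout $[U,t_k]$.
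\item Let $k\ge R$. By $(\mathrm A_{k-R})$ and $(\mathrm B_k)$, Lemma~\ref{lem:fall} applies with $t=t_{k-R}$ and $t^*=t_k$. So gate $k+1$ is low throughout $[t_{k-R}+U,t_k]$.
\end{itemize}
In both cases $(\mathrm B_{k+1})$ follows.

For $(\mathrm A_{k+1})$ it remains to show that stage $k+1$ is clean at $t_{k+1}$. If $k+1<R-1$, all its players are still at home. Otherwise, the interval in $(\mathrm B_{k+1})$ has length at least $R-U=\Lambda$, and Lemma~\ref{lem:clean} applies. This completes the induction.

The induction reaches an index $K\ge(T-U)/H$. For $1\le k\le K$, gate $k$ is low at $t_k$ and high at $t_k+\sigma$, so some player moves in $(t_k,t_k+\sigma]$. These intervals are disjoint for $k=\sigma,2\sigma,\dots$. Hence at least $\lfloor K/\sigma\rfloor=e^{\Omega(N)}$ steps occur by time $t_K+\sigma$.

Since $D\ge H+\sigma$, the intervals $[0,D]$ and $[t_k+\sigma,t_k+D]$ cover $[0,t_K+\sigma]$. So throughout this period some gate is high, and at least $N$ players are away. As $N=\Theta(n)$, the second property holds for a small enough $c>0$.
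\end{proof}

\section{Discussion}\label{sec:discussion}

Random turns guarantee convergence in player-specific singleton congestion games, and a coordinator can achieve it in polynomially many steps. We have shown that random turns can nevertheless take exponentially many.

The bound carries over to several variants. With two strategies, better and best responses coincide, so it holds for random better responses. Drawing the mover from all players only adds idle steps. For best responses, we may also make every resource available to every player, as in Milchtaich's formulation, by giving the extra resources prohibitively large delays.

Our result has limitations. The constant $c$ is extremely small, and we have not tried to optimize it. The initial profile is chosen, as the conjecture allows, and we do not analyze a uniformly random start. Nor do we determine the convergence time of the particular family that Ackermann and R\"oglin simulated.

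Our games have linearly many resources, and the gates and relays are each available to linearly many players. Is the convergence time polynomial when the number of resources is fixed? Can it be exponential when every resource is available to a bounded number of players?

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Ackermann, H.; Goldberg, P.~W.; Mirrokni, V.~S.; R\"oglin, H.; and V\"ocking, B. 2011. Uncoordinated two-sided matching markets. \emph{SIAM Journal on Computing} 40(1):92--106.
\item Ackermann, H., and R\"oglin, H. 2008. On the convergence time of the best response dynamics in player-specific congestion games. arXiv:0805.1130.
\item Ben-Porat, O.; Rosenberg, I.; and Tennenholtz, M. 2018. Convergence of learning dynamics in information retrieval games. arXiv preprint; also in \emph{AAAI 2019}.
\item Fabrikant, A.; Jaggard, A.~D.; and Schapira, M. 2011. On the structure of weakly acyclic games. arXiv:1108.2092.
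\item Gairing, M.; Monien, B.; and Tiemann, K. 2006. Routing (un-)splittable flow in games with player-specific linear latency functions. In \emph{ICALP}.
\item Ieong, S.; McGrew, R.; Nudelman, E.; Shoham, Y.; and Sun, Q. 2005. Fast and compact: A simple class of congestion games. In \emph{AAAI}.
\item Mavronicolas, M.; Milchtaich, I.; Monien, B.; and Tiemann, K. 2007. Congestion games with player-specific constants. In \emph{MFCS}.
\item Milchtaich, I. 1996. Congestion games with player-specific payoff functions. \emph{Games and Economic Behavior} 13:111--124.
\item Rosenthal, R.~W. 1973. A class of games possessing pure-strategy Nash equilibria. \emph{International Journal of Game Theory} 2:65--67.
\end{list}}

\appendix
\section{Omitted Proofs from Section~\ref{sec:construction}}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:latch}}]
For a time $s$, define the following from the clocks alone. Put $s_0=s$. For $d=1,\dots,\ell$, let $s_d$ be the first ring of a resident of $u_d$ after $s_{d-1}$, and let $p_d$ be that resident. Put $r_0=s_\ell$, and let $r_d$ be the first ring of $p_d$ after $r_{d-1}$. By the strong Markov property, $r_\ell-r_0$ is distributed as a sum $\Gamma_\ell$ of $\ell$ independent exponential variables of mean $1$, whatever the value of $M$.

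Given $\eta\in(0,1)$, call the latch sound at $t$ if:
\begin{enumerate}
\item[(i)] no two rings of the driver in $[t,t+W+1]$ are within $\eta$ of each other;
\item[(ii)] for every ring $s\in(t,t+W]$ of the driver, the corresponding $r_\ell$ exceeds $t+3W$;
\item[(iii)] for every $d$, every open subinterval of $[t,t+W+1]$ of length $\eta/\ell$ contains a ring of a resident of $u_d$.
\end{enumerate}
Choose $\eta$ so that (i) fails with probability at most $\varepsilon/3$. The driver's clock is independent of the others, so (ii) fails with probability at most $W\Pr[\Gamma_\ell\le3W]$. Choose $\ell$ to make this at most $\varepsilon/3$. Finally, choose $M$ so that (iii) fails with probability at most $\varepsilon/3$.

Let the latch be sound and empty at $t$. For 1(a), it suffices to consider the driver's first departure $s\in(t,t+W]$. By (i), she stays away until $s+\eta$. By (iii), $s_\ell<s+\eta$. So $p_1,\dots,p_\ell$ leave at the times $s_1,\dots,s_\ell$, and all bits are $1$ at time $r_0$. Player $p_d$ can return only at one of her own rings after $o_{d-1}$ has become $0$. By induction, she does not return before $r_d$. By (ii), the output is therefore $1$ from its first rise, at $s_\ell<s+1$, until $t+3W$.

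For 1(b), if the driver does not leave in $(t,t+W]$, the latch stays empty until $t^*$. Otherwise, we have just shown that the output rises only once in $(t,t+3W]$. No front is created at position $1$ in $(t+W,t^*]$. A front at $d+1$ is created only by a departure from $u_d$, which requires a front at $d$. By (iii) and induction on $d$, there is no front at positions $1,\dots,d$ during $[t+W+d\eta/\ell,t^*]$. So the output does not rise in $(t+W+1,t^*]$, and $W+1\le3W$.

For part 2, split $(t,t+V]$ into $\ell$ equal intervals. Call the latch flushed at $t$ if every one of its residents rings in every one of them. For large $V$ this has probability at least $1-\varepsilon$. If the driver is at home throughout $[t,t^*]$, then by induction $o_d=0$ from the end of the $d$th interval until $t^*$.

For part 3, let $p_d$ be the resident of $u_d$ who is initially away. Put $r_0=0$ and define $r_d$ as above. Again the output stays $1$ before $r_\ell$, and $\Pr[r_\ell\le3W]=\Pr[\Gamma_\ell\le3W]\le\varepsilon$.
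\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:typical}}]
Fix a stage and an integer $t$. We show that each of (T1)--(T4) fails with probability $e^{-\Omega(N)}$, uniformly in $t$.

\emph{(T1).} Fix a type and integers $a<b$. Let $X$ be the number of moves of that type in $(a,b]$, and let $J$ be the integral of its rate. The rate is determined by the past and is at most $\nu N$, so $J\le\nu N\Lambda$. The standard exponential martingale of a counting process gives
\[
\mathbb E\exp\bigl(\lambda X-(e^\lambda-1)J\bigr)=1\qquad\text{for every real }\lambda .
\]
For $|\lambda|\le1$ we have $e^\lambda-1-\lambda\le\lambda^2$, so $\mathbb Ee^{\lambda(X-J)}\le e^{\lambda^2\nu N\Lambda}$. Markov's inequality with $\lambda=\pm\delta/(2\nu\Lambda)$ yields
\[
\Pr\bigl[|X-J|>\delta N\bigr]\le2e^{-\delta^2N/(4\nu\Lambda)} .
\]
The number of types and of pairs $a,b$ is constant.

\emph{(T2).} Different latches, together with their drivers, use disjoint sets of clocks. The expectation of each of the three counts is at most half of its stated bound, so the Chernoff bound applies.

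\emph{(T3).} The first two claims follow from the Chernoff bound, since $e^{-2}<1/4$ and $e^{-L}<\gamma$. A fixed set of at most $2\beta N$ keepers has a Poisson number of rings, with mean at most $2\beta UN$. This number exceeds $\gamma N$ with probability at most $(2e\beta U/\gamma)^{\gamma N}\le4^{-N}$. There are at most $2^N$ such sets.

\emph{(T4).} Fix $j$, and condition on a history up to time $t$ in which the stage is clean at $t$. The clocks of $v_j$ could affect $I_j$ by way of the ring. To remove this dependence, we run a modified process from time $t$, with the same clocks and two changes:
\begin{itemize}
\item during $(t,t+\sigma]$, the keepers of the next stage act as if their gate were low;
\item during $(t+\sigma,t+H]$, the keepers of this stage act as if their gate were high.
\end{itemize}
If the true run satisfies the hypothesis of (T4), the two processes agree throughout $[t,t+H]$, by induction over the rings. So it suffices to bound, in the modified process, the probability that $I_j$ reaches $N/4$ with fewer than $\kappa N$ silent gaps.

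By \eqref{eq:rule}, a player's decision depends only on the residents and visitors of her home. Let $S$ consist of the residents of $v_j,\dots,v_L$ and of the exit latches of this stage. The only players outside $S$ whose decisions depend directly on $S$ are the keepers of the next stage. Hence, until $t+\sigma$, the players outside $S$ evolve in the modified process without reference to the clocks of $S$. After $t+\sigma$, the keepers of this stage and the residents of its entry latches and of $v_1,\dots,v_{j-1}$ evolve using only their own positions and clocks. These players determine $I_j$. So the path of $I_j$ on $[t,t+H]$ is independent of the clocks of the residents of $v_j$.

Condition on such a path that reaches $N/4$. Its $N/8$ gaps are disjoint and have total length at most $H$. So at least $N/16$ of them have length at most $16H/N$. Since $v_j$ has $2\mu N$ residents, these gaps are silent independently, each with probability at least $e^{-32\mu H}$. The expected number of silent gaps is at least $2\kappa N$, and the Chernoff bound applies.

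\emph{The start.} Apply part 3 of Proposition~\ref{prop:latch} to the $L\mu N$ exit latches of stage $R-1$. By the Chernoff bound, with probability $1-e^{-\Omega(N)}$ all but $N$ of them have output $1$ throughout $[0,D]$. Since $L\mu-1\ge\theta+1$, gate $0$ is then high throughout $[0,D]$.

A union bound over the $R$ stages and the integers $0\le t\le e^{c_0N}$ completes the proof, for a small enough constant $c_0>0$.
\end{proof}

\end{document}
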